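\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\sm}{\setminus}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Hermitian operators with simple spectra]{Finite-order cohomology of spaces of Hermitian operators with simple spectra over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
V.~A.~Vassiliev \cite{V} constructed a spectral sequence converging to the cohomology of the space of Hermitian operators in $\C^n$ with simple spectra. He proved that over $\C$ it degenerates at $E_1$, and conjectured that it is multiplicative.

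We split this sequence, over the integers, into a sum of spectral sequences of finite coverings. It follows that it degenerates at $E_1$ over a ring $R$ if and only if $\lfloor n/2\rfloor!$ is invertible in $R$, and that $d_r\ne0$ over some ring if and only if $r=v(\ell-1)$ for a prime power $\ell^v$ dividing $\lfloor n/2\rfloor!$. We prove the multiplicativity conjecture over all rings, and find the Betti numbers and the torsion primes of the related order complexes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH(n)$ be the space of Hermitian operators in $\C^n$, $\Sigma(n)$ the set of operators having a multiple eigenvalue, and $M=M(n)=\HH(n)\sm\Sigma(n)$. The cohomology of $M$ is Alexander dual to the Borel--Moore homology of $\Sigma(n)$:
\begin{equation}\label{alex}
\tilde H^i(M)\simeq\bar H_{n^2-i-1}(\Sigma(n)).
\end{equation}

Arnold \cite{Ar} filtered $\Sigma(n)$ by the number of distinct eigenvalues; the resulting spectral sequence was studied in \cite{ShV}, and a related filtration in \cite{Ag}. Vassiliev \cite{V} filtered instead a conical resolution of $\Sigma(n)$. His {\em main spectral sequence} assigns an {\em order} to each cohomology class of $M$, as in the theory of knot invariants. Its last column is the homology of a topological order complex $\partial\Xi(n)$. The two theorems of \cite{V} say that, with complex coefficients, this homology lies in dimensions of one parity and the spectral sequence degenerates at the first term. It is also observed there that the degeneration fails over $\Z$ for $n=4$. We know of no later work on this sequence.

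We study it with coefficients in an arbitrary commutative ring $R$. Throughout the paper $m=\lfloor n/2\rfloor$, and $\ell$ is a prime. We prove that
\begin{enumerate}
\item the sequence degenerates at the first term exactly when $m!$ is invertible in $R$;
\item its differential $d_r$ is nontrivial for some $R$ exactly when $r=v(\ell-1)$ with $\ell^v$ dividing $m!$;
\item the homology of $\partial\Xi(n)$ has $\ell$-torsion exactly when $\ell$ is a proper divisor of $n$, and its Poincar\'e polynomial is given by a closed formula (see Problem 4 of \cite{V});
\item the filtration by orders is multiplicative over any $R$, as conjectured in Problem 3 of \cite{V}, and can be described without any resolution (Problem 1);
\item the difference between a stable class and its shift has lower order than the class (Problem 2).
\end{enumerate}
The integer statement in (4) is stronger than the rational one, because the order of an integer class can exceed that of its multiple, see \S\ref{four}.

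Two related spaces have been studied before. The complex of {\em full} orthogonal decompositions of $\C^n$, introduced by Arone \cite{Aro}, is contractible unless $n$ is a prime power \cite{BJLSW}; in contrast, $\partial\Xi(n)$ has total Betti number $(n-1)!$. The cohomology of the manifold of unordered frames, with constant field coefficients, was studied by Guerra and Jana \cite{GJ}. This manifold plays a central role below, but we never need to calculate its cohomology.

\section{Hermitian matrices with simple spectra and orderings of frames}
\label{frames}

A {\em frame} in an $n$-dimensional Hermitian space $W$ is an unordered set of $n$ mutually orthogonal complex lines. The frames form a closed manifold $Y=Y(W)$, which is the quotient of the manifold $\F$ of complete flags by a free action of $S_n$. Listing the eigenlines in the order of increasing eigenvalues, we get a homotopy equivalence $M\to\F$. By Borel's theorem \cite{B}, $H^*(M)$ is the quotient of $P_n=\Z[x_1,\dots,x_n]$ by the ideal generated by the symmetric polynomials without constant term; here $x_i$ is the Chern class of the $i$-th eigenline. This group is free of rank $n!$.

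For a finite set $I$ let $V(I)$ be the ring of integer functions on the set of linear orderings of $I$. The {\em rank} $\rk\pi$ of a partition $\pi$ of $I$ is $|I|$ minus the number of its blocks. A function is {\em $\pi$-split} if it is a product $\prod_{J\in\pi}h_J$, where $h_J\in V(J)$ is evaluated on the restriction of the ordering to $J$. Let $V_p(I)$ be spanned by all $\pi$-split functions with $\rk\pi\le p$. This is the Varchenko--Gelfand filtration \cite{VG} for the arrangement of diagonals in $\R^I$. We have $V_{-1}=0$, $V_0=\Z$, and
\begin{equation}\label{vmult}
V_p\cdot V_{p'}\subset V_{p+p'},
\end{equation}
since the finest common coarsening $\pi\vee\pi'$ has rank at most $\rk\pi+\rk\pi'$.

For $J\ne\emptyset$ set $\LL(J)=V(J)/V_{|J|-2}(J)$. The next two lemmas are well known; we include the short proofs.

\begin{lemma}\label{gr}
For any $a\in J$, the indicator functions of the orderings beginning with $a$ form a basis of $\LL(J)$. The multiplication defines an isomorphism
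\begin{equation}\label{grv}
\bigoplus_{\rk\pi=p}\ \bigotimes_{J\in\pi}\LL(J)\simeq\gr_pV(I)\equiv V_p(I)/V_{p-1}(I).
\end{equation}
\end{lemma}

{\em Proof.} Write orderings, and their indicator functions, as words. If $u$ is nonempty, then the product of the functions $u$ and $aw$ vanishes in $\LL(J)$. It equals $uaw$ plus words in which $a$ stands further to the left. So the words beginning with $a$ generate $\LL(J)$. The map (\ref{grv}) is onto. The sum of its sources over all $p$ is generated by $\sum_\pi\prod_J(|J|-1)!=|I|!$ elements, and the sum of its targets has rank $|I|!$. Both statements follow. \quad $\Box$
\medskip

Given a function $f:I\to\Z$ and an ordering of $I$, define a new ordering by comparing the values of $f$ first, and using the old ordering when they coincide. This substitution defines an operator $\theta_f$ in $V(I)$, cf.\ \cite{BHR}.

\begin{lemma}\label{theta}
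The operator $\theta_f$ preserves the filtration. On the summand of (\ref{grv}) indexed by $\pi$ it is the identity if $f$ is constant on every block of $\pi$, and is zero otherwise.
\end{lemma}

{\em Proof.} It takes $\prod h_J$ to $\prod\theta_{f|J}h_J$. If $f|J$ is constant, then $\theta_{f|J}$ is the identity. Otherwise $\theta_{f|J}h_J$ depends only on the orderings of the level sets of $f|J$, and so belongs to $V_{|J|-2}(J)$. \quad $\Box$
\medskip

A frame $y$ is itself a finite set. Thus the rings $V(y)$ form a filtered local system $V$ on $Y$. It is the direct image of the constant system on $\F$, so there is a ring isomorphism
\begin{equation}\label{shap}
H^*(Y;V\otimes R)\simeq H^*(M;R).
\end{equation}

For $f\in P_a$ and a set $J=\{i_1<\dots<i_a\}$ we write $f(x_J)=f(x_{i_1},\dots,x_{i_a})$. Let $\langle f\rangle\in H^*(M)$ be the sum of $f(x_J)$ over all $a$-element subsets of $\{1,\dots,n\}$.

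\section{Conical resolution and the main spectral sequence}
\label{constr}

We recall the construction of \cite[\S4]{V}. A {\em collection} in $W=\C^n$ is an unordered set $\gamma=\{\gamma_1,\dots,\gamma_t\}$ of mutually orthogonal subspaces of dimensions $a_i\ge2$. Its {\em complexity} is $\sum(a_i-1)$, and $\gamma^\perp$ is the orthogonal complement of its span. The collections with a given multiindex $A=(a_1,\dots,a_t)$ form a closed manifold $\Gamma_A$. We write $\gamma\le\gamma'$ if each member of $\gamma$ lies in a member of $\gamma'$. Let $\chi(\gamma)$ be the space of Hermitian operators acting by a scalar on each $\gamma_i$.

The topological order complex of the poset of nonempty collections is a cone $\Xi(n)$ with vertex $\{W\}$; its base is denoted by $\partial\Xi(n)$. A point of an order complex is a chain with positive weights of sum 1. We regard it as a nondecreasing step function on $[0,1]$ with values in the poset, the weights being the lengths of the steps. In these terms it is evident that the order complex of a product of posets is the product of their order complexes.

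The {\em conical resolution} $\sigma$ consists of the pairs $(\Lambda,\xi)\in\HH(n)\times\Xi(n)$ such that $\Lambda\in\chi(\gamma)$, where $\gamma$ is the last value of $\xi$. The subspace $\sigma_p$ is defined by the condition that this $\gamma$ has complexity at most $p$. These spaces are semialgebraic, and the projection $\sigma\to\Sigma(n)$ is proper and induces an isomorphism of Borel--Moore homology groups \cite[\S4]{V}.

It is convenient to include the ambient space in this construction. Add the empty collection to the poset, as its minimal element. Let $X=X(W)$ be the space of pairs $(\Lambda,\xi)$ as above, where now the first value of $\xi$ is required to be $\emptyset$. Filter it in the same way. Then $X_0=\HH(n)$ and $X_p\sm X_0=\sigma_p\times(0,1)$. The set $M$ is open in $X$. Its complement is the half-open mapping cylinder of $\sigma\to\Sigma(n)$, which has trivial Borel--Moore homology. Hence
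\begin{equation}\label{xm}
\bar H_{n^2-i}(X;R)\simeq\bar H_{n^2-i}(M;R)\simeq H^i(M;R).
\end{equation}
The filtration of $X$ gives the {\em main spectral sequence}
$$E_1^{-p,p+i}=\bar H_{n^2-i}(X_p\sm X_{p-1};R)\Longrightarrow H^i(M;R).$$
This is the cohomological sequence of \cite{V}, with one more cell $E^{0,0}=R$, which contains the constants and takes no part in the differentials. The group $F_p\subset H^*(M;R)$ of classes of {\em order} at most $p$ is the image of $\bar H_*(X_p;R)$.

For $\dim W=a\ge2$ set $X^\circ(W)=X(W)\sm X_{a-2}(W)$. The space $X_p\sm X_{p-1}$ is the disjoint union of blocks $X_A$ over all $A$ of complexity $p$. The poset of collections below $\gamma$ is the product of the posets of collections in the spaces $\gamma_i$. Therefore $X_A$ is a fiber bundle over $\Gamma_A$ with the fiber
\begin{equation}\label{fiber}
\HH(\gamma^\perp)\times X^\circ(\gamma_1)\times\dots\times X^\circ(\gamma_t).
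\end{equation}
The space $X^\circ(\C^n)$ is the product of $\R\times(0,1)$ and the open cone over $\partial\Xi(n)$, so that
\begin{equation}\label{last}
\bar H_i(X^\circ(\C^n))\simeq\tilde H_{i-3}(\partial\Xi(n)).
\end{equation}

\begin{theorem}\label{link}
Let $n\ge3$.

a) The Poincar\'e polynomial of $\tilde H_*(\partial\Xi(n);\Q)$ equals $t^{n^2-3}\varphi_n(t^{-2})$, where
$$\varphi_n(q)=\frac1n\sum_{d\mid n}\mu(d)\,\frac{(1-q)(1-q^2)\cdots(1-q^n)}{(1-q^d)^{n/d}}$$
and $\mu$ is the M\"obius function.

b) The group $H_*(\partial\Xi(n);\Z)$ has $\ell$-torsion if and only if $\ell\mid n$ and $\ell<n$. In particular, it is torsion-free if and only if $n$ is prime.
\end{theorem}

Thus the parity theorem of \cite{V} holds over a field exactly when its characteristic is not a proper prime divisor of $n$.

\begin{theorem}\label{degen}
a) The main spectral sequence with coefficients in $R$ degenerates at $E_1$ if and only if $m!$ is invertible in $R$.

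b) If $d_r\ne0$ for some $R$ and some $r\ge1$, then $r=v(\ell-1)$ for a prime power $\ell^v$ dividing $m!$. If $R$ is a $\Z_{(\ell)}$-algebra, this holds with the given $\ell$.

c) Conversely, if $v\ge1$ and $\ell^v$ divides $m!$, then $d_{v(\ell-1)}\ne0$ for $R=\Z/\ell^v$.
\end{theorem}

\begin{theorem}\label{mult}
a) For any $R$, the isomorphism (\ref{shap}) identifies $F_p$ with the image of $H^*(Y;V_p\otimes R)$. We have
$$F_p\smile F_{p'}\subset F_{p+p'}.$$
Moreover, there are pairings $E_r\otimes E_r\to E_r$, $r\ge1$, which satisfy the Leibniz rule and converge to the cup product.

b) If $m!$ is invertible in $R$, then $F_p$ is spanned by the products $\langle f_1\rangle\cdots\langle f_t\rangle$ with $t\ge0$, $f_i\in P_{a_i}$, $a_i\ge2$ and $\sum(a_i-1)\le p$.
\end{theorem}

\section{Marked collections and the splitting}
\label{marked}

All three theorems will be deduced from the following splitting.

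A {\em marked collection} $\delta$ is a collection $\{\delta_1,\dots,\delta_k\}$, $k\ge0$, each member of which carries an integer $j_i$ with $0<j_i<b_i=\dim\delta_i$. Its {\em type} $B$ is the unordered list of the pairs $(b_i,j_i)$. Set
$$|B|=\sum b_i,\qquad b_0=n-|B|,\qquad c(B)=|B|-k,\qquad j(B)=\sum j_i.$$
Note that $k\le m$. The marked collections of type $B$ form a manifold $D_B=\tilde D_B/S(B)$. Here $\tilde D_B=U(n)/(U(b_0)\times\dots\times U(b_k))$ is a flag manifold, and the group $S(B)\subset S_k$ permutes the members with equal pairs $(b_i,j_i)$.

Since $\delta$ is a $k$-element set, we again have a filtered local system $V$ on $D_B$, now of rank $k!$. Define the filtered cochain complex $K_B$ by
$$K_B=C^{*-2j(B)}(D_B;V),\qquad (K_B)_p=C^{*-2j(B)}(D_B;V_{p-c(B)}).$$
The group $H^*(D_B;V)$ is the cohomology of the space of {\em ordered} marked collections of type $B$. This space is a union of copies of $\tilde D_B$, one for each arrangement $((b_1,j_1),\dots,(b_k,j_k))$ of the list $B$. The cohomology of such a copy is spanned by products $s_0\otimes\dots\otimes s_k$, where $s_i$ belongs to the ring $\Sym_{b_i}\subset P_{b_i}$ of symmetric polynomials and is evaluated on the Chern roots of $\delta_i$; here $\delta_0=\delta^\perp$.

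\begin{theorem}\label{split}
For any $R$, the main spectral sequence is isomorphic, starting from $E_1$, to the direct sum of the spectral sequences of the complexes $K_B\otimes R$ over all $B$ with $|B|\le n$. In particular,
\begin{equation}\label{eone}
E_1^{-p,p+i}\simeq\bigoplus_B H^{i-2j(B)}(D_B;\gr_{p-c(B)}V\otimes R).
\end{equation}
The corresponding isomorphism of filtered limit groups takes $s_0\otimes\dots\otimes s_k$ to
\begin{equation}\label{form}
\sum s_0(x_{I_0})\prod_{i=1}^k s_i(x_{I_i})\,x_{\max I_i}^{j_i},
\end{equation}
summation over all decompositions $\{1,\dots,n\}=I_0\sqcup\dots\sqcup I_k$ with $|I_i|=b_i$ and $\max I_1<\dots<\max I_k$.
\end{theorem}

Denote by $B_k$ the type consisting of $k$ copies of $(2,1)$. The manifold $D_{B_k}$ is orientable. Indeed, the tangent space of $\tilde D_{B_k}$ is the sum of the spaces ${\rm Hom}(\delta_i,\delta_{i'})$, $i<i'$. All of them have even complex dimensions, and $S_k$ permutes them by linear or antilinear maps.

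\section{Examples}

\subsection{Two-dimensional classes.}
Only the types $B=((b,1))$ contribute to $H^2(M)$. They give the basis $\sum_i\binom{i-1}{b-1}x_i$, $2\le b\le n$, whose elements have orders $b-1$. This agrees with \cite[\S5]{V}.

\subsection{The case $n=3$.}
The class $u=x_2+2x_3$ has order 1, and $u^2=3(x_1^2+x_3^2)$. By (\ref{form}), the classes of order at most 1 in $H^4(M)$ are the multiples of $x_3^2-x_1^2$. So $u^2$ has order exactly 2, although there is no block with $A=(2,2)$. Hence the true product differs from the one considered in \cite[\S8]{V}, which takes the blocks $A'$, $A''$ to the block $A'\cup A''$.

\subsection{The case $n=4$.}\label{four}
The only type with $k>1$ is $B_2$. Its spectral sequence is the Gysin sequence of the double covering $G_2(\C^4)\to\Gamma_{(2,2)}$. The group $H^{12}(M)\simeq H^8(G_2(\C^4))$ comes from this summand, and the image of $H^8(\Gamma_{(2,2)})$ has index 2 in it. Thus the generator of $H^{12}(M;\Z)$ has order 3, while twice this generator has order 2.

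\subsection{Larger $n$.}
Theorem \ref{link} gives $\varphi_3=q+q^2$, $\varphi_4=q+q^2+2q^3+q^4+q^5$ and $\varphi_5=q(1+q+q^2+q^3)(1+q+\dots+q^5)$, in agreement with the calculations of \cite{V}. By Theorem \ref{degen}, the differential $d_2$ first appears for $n=6$, modulo 3, and $d_3$ first appears for $n=8$, modulo 8.

\section{Proof of Theorem \protect\ref{split}}
\label{prsplit}

Let $K=\bigoplus_BK_B$, and let $\bar C_*(X)$ be the complex of locally finite semialgebraic chains of $X$. We construct two maps of filtered complexes (with the usual signs),
$$K\stackrel{\Phi}{\longrightarrow}C^*(Y;V)\stackrel{\Psi}{\longrightarrow}\bar C_{n^2-*}(X),$$
and prove the following statement.

\begin{proposition}\label{main}
The map $\Psi\Phi$ induces isomorphisms of the homology groups of all the quotients $\gr_p$, with coefficients in any ring $R$.
\end{proposition}

Together with the description of $\Psi$ and $\Phi$ on the limit groups, given in \S\ref{psi} and \S\ref{phi}, this is Theorem \ref{split}.

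\subsection{The map $\Psi$.}\label{psi}
We use the analog of $X$ for the arrangement of diagonals, cf.\ \cite{ZZ}. For a finite set $I$, let $Q(I)$ consist of pairs $(\lambda,\xi)$ of the following kind. The point $\xi$ is a nondecreasing step function with values in the partitions of $I$, whose first value is the partition into points. The vector $\lambda\in\R^I$ is constant on the blocks of the last value $\pi$ of $\xi$. Filter $Q(I)$ by $\rk\pi$.

A chain ending at $\pi$ spans a simplex of dimension at most $\rk\pi$, and the corresponding vectors $\lambda$ form a space of dimension $|I|-\rk\pi$. Hence $\dim Q(I)=|I|$. The part of $Q(I)$ lying over the diagonals is the half-open mapping cylinder of a proper map whose fibers are cones. So, as in (\ref{xm}), the restriction to the complement of the diagonals is an isomorphism in Borel--Moore homology.

The components of this complement correspond to the orderings of $I$. Therefore any $h\in V(I)$, together with an orientation of $\R^I$, defines a {\em unique} $|I|$-dimensional locally finite cycle $z(h)$ in $Q(I)$ having multiplicities $h$ on these components. For any partition $\pi$ we have a closed embedding $\prod_{J\in\pi}Q(J)\subset Q_{\rk\pi}(I)$, and the uniqueness gives
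\begin{equation}\label{zprod}
z\Big(\prod_{J\in\pi}h_J\Big)=\prod_{J\in\pi}z(h_J).
\end{equation}
In particular, $z(h)$ lies in $Q_p(I)$ if $h\in V_p(I)$.

Any frame $y$ defines a closed filtration-preserving embedding $Q(y)\to X$. The vector $\lambda$ goes to the operator with these eigenvalues on the lines of $y$, and a partition goes to the collection of the spans of its blocks of size at least 2.

The spaces $\R^y$ form a vector bundle over $Y$. Its total space $(\F\times\R^n)/S_n$ is orientable, because a transposition reverses the orientations of both factors. It contains $M$ as a connected open subset, so we can orient it compatibly with $M$. This identifies the local orientations of $Y$ with the orientations of $\R^y$.

Now take a cochain on $Y$ with coefficients in $V_p$. Its cap product with the fundamental cycle of a semialgebraic triangulation is a chain with coefficients in $V_p$, twisted by the orientations of $\R^y$. Replace each simplex, taken with coefficient $h$, by the chain swept out in $X_p$ by the cycles $z(h)\subset Q(y)$ as $y$ runs over this simplex. This defines $\Psi$.

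In restriction to $M$ this construction is the Poincar\'e duality of $M$. Hence, under (\ref{shap}) and (\ref{xm}), {\em $\Psi$ induces the identity map of $H^*(M;R)$.} Also, it takes $1\in H^0(Y;V_0)$ to the fundamental class of $X_0=\HH(n)$.

\subsection{The map $\Phi$.}\label{phi}
Let $T_B$ be the manifold of the following data: a point $\delta\in D_B$, a frame $y$ such that every $\delta_i$ is a sum of lines of $y$, and a distinguished line $L_i\in y$ in every $\delta_i$. It has a projection $\rho:T_B\to D_B$ and a finite covering map $\kappa:T_B\to Y$. The complex vector bundle $\bigoplus_iL_i^{\oplus j_i}$ over $T_B$ is defined without any numbering of the members of $\delta$. Let $e_B$ be a cocycle representing its Euler class, which has dimension $2j(B)$.

Define a map of local systems $\nu:\rho^*V\to\kappa^*V$ as follows. Let $h\in V(\delta)$, and let an ordering of $y$ be given. If some $L_i$ is not the greatest of the lines of $y$ lying in $\delta_i$, then $\nu(h)$ takes the value $0$. Otherwise it takes the value of $h$ on the ordering of $\delta$ given by the ordering of the lines $L_i$.

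Let $h$ be $\pi$-split, where $\pi$ has $t$ blocks. Then $\nu(h)$ is split with respect to the partition of $y$ into $t$ corresponding blocks and $b_0$ points. The rank of this partition is $|B|-t=c(B)+\rk\pi$. Therefore the formula
$$\Phi(\alpha)=\kappa_!\,\nu(e_B\smile\rho^*\alpha),\qquad\alpha\in K_B,$$
where $\kappa_!$ is the sum over the sheets of the covering, defines a map of filtered complexes.

The covering $\kappa$ becomes trivial when lifted to $\F$. Its sheets are then indexed by systems of disjoint marked subsets $I_i\subset\{1,\dots,n\}$ with distinguished elements. The map $\nu$ retains the sheets on which these elements are $\max I_i$, and orders the subsets by their maxima. So in cohomology $\Phi$ is given by (\ref{form}).

\begin{lemma}\label{total}
The map $\Phi:H^*(K)\to H^*(M;\Z)$ is an isomorphism.
\end{lemma}

The proof is an algebraic form of integration by parts in iterated integrals. It uses the half-shuffle product of Eilenberg--Mac Lane and Sch\"utzenberger; for related constructions of bases in shuffle algebras see \cite{Re}, \cite{SDL}.
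\medskip

{\em Proof.} Both groups are free. The rank of the first is the sum of the numbers $n!/(b_0!\cdots b_k!)$ over all arrangements of all types. The exponential generating function of these ranks is
$$e^t\Big(1-\sum_{b\ge2}(b-1)\frac{t^b}{b!}\Big)^{-1}=\frac{e^t}{(1-t)e^t}=\frac1{1-t}.$$
So both ranks equal $n!$, and it suffices to prove that the polynomials (\ref{form}) span $P_n$.

For $f\in P_a$, $g\in P_b$ let $f*g\in P_{a+b}$ be the sum of $f(x_I)g(x_J)$ over all decompositions $I\sqcup J=\{1,\dots,a+b\}$ with $|I|=a$. For $b>0$ let $f\prec g$ be the part of this sum in which $a+b\in J$. The product $*$ is commutative, and
$$(f*g)\prec h=f\prec(g\prec h),\qquad f*g=f\prec g+g\prec f$$
whenever all terms are defined.

For $b\ge1$ let $U_b\subset P_b$ consist of the polynomials symmetric in $x_1,\dots,x_{b-1}$. It is a free $\Sym_b$-module with the basis $1,x_b,\dots,x_b^{b-1}$. Thus $U_b=\Sym_b\oplus U'_b$, where $U'_b=\bigoplus_{0<j<b}\Sym_b\cdot x_b^j$. For a sequence ${\bf w}=(w_1,\dots,w_k)$ of elements $w_i\in U'_{b_i}$, define $[{\bf w}]=[w_1,\dots,w_{k-1}]\prec w_k$, starting from $[\ ]=1\in P_0$. The polynomials (\ref{form}), for all $n$, span the same subgroup $N\subset\bigoplus_nP_n$ as the elements $s*[{\bf w}]$ with $s$ symmetric.

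We claim that $(s*[{\bf w}])\prec u\in N$ for any $u\in U_b$, and argue by induction on $k$. The polynomial $s\prec u$ is symmetric in all its variables but the last. Write it as $s'+w'$ according to the decomposition above. Then
$$(s*[{\bf w}])\prec u=[{\bf w}]\prec(s\prec u)=[{\bf w},w']+[{\bf w}]\prec s'.$$
The first summand is in $N$. If $k=0$, the second one is $s'\in N$. If $k>0$, it equals
$$s'*[{\bf w}]-s'\prec[{\bf w}]=s'*[{\bf w}]-(s'*[w_1,\dots,w_{k-1}])\prec w_k,$$
which is in $N$ by the induction hypothesis. This proves the claim.

For $u=x_1^j\in U_1$ the claim says that if $f\in N\cap P_a$, then $f\cdot x_{a+1}^j\in N\cap P_{a+1}$. Since $N$ contains $1\in P_0$, it contains all monomials. \quad $\Box$

\subsection{Proof of Proposition \ref{main}.}
All the complexes involved are torsion-free and have finitely generated homology. By the universal coefficient theorem we may assume that $R$ is a field. We use induction on $n$. For $n=1$ the filtrations have only one term, and Lemma \ref{total} applies. Let $n\ge2$.

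By Lemma \ref{gr}, the cohomology of $\gr_pK$ is, up to the shifts $2j(B)$, that of the space of pairs $(\delta,\pi)$ with coefficients in $\bigotimes_{J\in\pi}\LL(J)$. Here $\pi$ is a partition of the set $\delta$ with $c(B)+\rk\pi=p$. Adding up the subspaces in each block of $\pi$, we get a collection $\gamma$ of complexity $p$. Similarly, the cohomology of $\gr_pC^*(Y;V)$ is the twisted cohomology of the space of pairs (a frame; its partition of rank $p$), and such a pair also defines a collection of complexity $p$.

Thus the three groups connected by $\gr_p\Phi$ and $\gr_p\Psi$ are direct sums over the multiindices $A$ of complexity $p$. Their $A$-summands are the (co)homology groups of three fiber bundles over $\Gamma_A$, with the fibers
\begin{equation}\label{three}
\prod_iD^\circ(\gamma_i),\qquad Y(\gamma^\perp)\times\prod_iY(\gamma_i),\qquad\HH(\gamma^\perp)\times\prod_iX^\circ(\gamma_i).
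\end{equation}
Here $D^\circ(W)$ is the space of marked collections spanning $W$, and the factors $D^\circ(\gamma_i)$ and $Y(\gamma_i)$ carry the local systems $\LL$.

By the definition of $\nu$ and by (\ref{zprod}), both maps preserve $A$ and act over the base $\Gamma_A$. They are composed of a pull-back, a multiplication by an Euler class, a change of coefficients, a transfer, a Poincar\'e duality, a product with a fiberwise cycle and a proper push-forward. Each of these operations is defined over any open subset of $\Gamma_A$, and commutes up to sign with restrictions and Mayer--Vietoris sequences. Using a finite good cover of $\Gamma_A$, we see that the $A$-component of $\gr_p(\Psi\Phi)$ is an isomorphism if it is one over every contractible open set. Over such a set, a section of $U(n)\to\Gamma_A$ trivializes all our bundles and maps simultaneously. So it is enough to consider the fibers (\ref{three}).

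On these fibers all the data are products. The frame is chosen separately in $\gamma^\perp$ and in each $\gamma_i$, and the distinguished lines separately in each $\gamma_i$. The Euler class and the map $\nu$ are the products of those for the spaces $\gamma_i$, and the cycles $z$ are products by (\ref{zprod}). By the K\"unneth formula, the map on the fiber is, up to signs, the tensor product of the following maps:
\begin{itemize}
\item the map $R\to H^*(Y(\gamma^\perp);R)\to\bar H_*(\HH(\gamma^\perp);R)$, which takes $1$ to the fundamental class and so is an isomorphism;
\item the maps $\gr_{a_i-1}(\Psi\Phi)$ for the spaces $\gamma_i$.
\end{itemize}
If $p\le n-2$, then all $a_i<n$, and the latter maps are isomorphisms by the induction hypothesis.

Hence $\Psi\Phi$ is a homology isomorphism on all $\gr_p$ with $p\le n-2$, and thus on the $(n-2)$-nd terms of the filtrations. By Lemma \ref{total} and the end of \S\ref{psi}, it is also one on the entire complexes. By the five lemma it is one on the remaining quotient $\gr_{n-1}$. \quad $\Box$

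\section{Proof of Theorems \protect\ref{link}, \protect\ref{degen}, \protect\ref{mult}}
\label{proofs}

Any $S(B)$-module $N$ defines a local system on $D_B$. If $N$ is a module over a ring in which $|S(B)|$ is invertible, then
\begin{equation}\label{inv}
H^*(D_B;N)=(H^*(\tilde D_B)\otimes N)^{S(B)}.
\end{equation}
This group lies in even dimensions and is spanned by transfers from $\tilde D_B$. For the other primes we need the following lemma, together with the classical fact that $H^{2\ell-2}(S_\ell;\Z)$ contains $\Z/\ell$.

\begin{lemma}\label{tors}
Let $N$ be a finitely generated $S(B)$-module. If the group cohomology $H^*(S(B);N)$ has $\ell$-torsion, then so does $H^*(D_B;N)$.
\end{lemma}

{\em Proof.} Localize at $\ell$, and suppose that $H^*(D_B;N)$ is torsion-free. By (\ref{inv}) over $\Q$, it lies in even dimensions. We have $D_B=U(n)/G$, where $G$ is a semidirect product of $U(b_0)\times\dots\times U(b_k)$ and $S(B)$. The spectral sequence of the fibration $D_B\to BG\to BU(n)$ with coefficients in $N$ degenerates by parity, so $H^*(BG;N)$ is torsion-free. But $S(B)$ is a retract of $G$, and hence $H^*(S(B);N)$ is a direct summand of this group. \quad $\Box$

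\subsection{Proof of Theorem \ref{link}.}
a) The group $H^*(Y;\gr_pV\otimes\Q)=(H^*(\F;\Q)\otimes\gr_pV)^{S_n}$ lies in even dimensions. So the rational spectral sequence of $C^*(Y;V)$ degenerates, and its first term has total dimension $n!$. By Proposition \ref{main}, $\Psi$ maps this term onto the first term of the main sequence, whose dimension is at least $n!$. Hence these two rational sequences are isomorphic, and by (\ref{last})
$$\tilde H_{n^2-3-i}(\partial\Xi(n);\Q)\simeq(H^i(\F;\Q)\otimes\LL)^{S_n},\qquad\LL=\LL(\{1,\dots,n\}).$$

The module $\LL$ is the span of the multilinear words modulo the nontrivial shuffle products. By Ree's theorem, $\LL\otimes\Q$ is dual to the multilinear part of the free Lie algebra. Its character equals $\mu(d)\,d^{n/d}(n/d)!/n$ on products of $n/d$ disjoint $d$-cycles, and vanishes on all other permutations; see \cite[Ch.~3 and 8]{Re}. There are $n!/(d^{n/d}(n/d)!)$ such products. Since $P_n\otimes\Q\simeq\Sym_n\otimes H^*(\F;\Q)$ as graded $S_n$-modules, each of them acts on $H^*(\F;\Q)$ with the graded trace $\prod_{i\le n}(1-q^i)/(1-q^d)^{n/d}$, where $q$ has dimension 2. Averaging over $S_n$, we get $\varphi_n(q)$.
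\medskip

b) By (\ref{last}) and (\ref{eone}),
$$\tilde H_{n^2-3-i}(\partial\Xi(n);\Z)\simeq\bigoplus_{|B|=n}H^{i-2j(B)}(D_B;\LL).$$
If $\ell=n$, then $\ell$ divides none of the numbers $|S(B)|$, and there is no $\ell$-torsion by (\ref{inv}).

If $\ell\nmid n=|B|$, then some pair $(b,j)$ occurs in $B$ with a multiplicity prime to $\ell$. The stabilizer $S'\subset S(B)$ of one member with this pair has index prime to $\ell$. So, after localization at $\ell$, the group $H^*(D_B;\LL)$ embeds in $H^*(\tilde D_B/S';\LL)$. By Lemma \ref{gr}, $\LL$ is a free $\Z[S']$-module. Hence the latter group is a sum of copies of $H^*(\tilde D_B)$ and has no torsion.

Finally, let $n=\ell b$ with $b\ge2$, and let $B$ consist of $\ell$ copies of $(b,1)$, so that $S(B)=S_\ell$. The module $V$ is free over $\Z[S_\ell]$. For $0<p<\ell-1$, the module $\gr_pV$ is a sum of modules induced from the stabilizers of partitions of rank $p$. These stabilizers contain no $\ell$-cycles, so their orders are prime to $\ell$. Therefore, after localization at $\ell$,
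$$H^{2\ell-3}(S_\ell;\LL)\simeq H^{2\ell-2}(S_\ell;V_{\ell-2})\simeq H^{2\ell-2}(S_\ell;\Z)\supset\Z/\ell.$$
It remains to apply Lemma \ref{tors}. \quad $\Box$

\subsection{Proof of Theorem \ref{degen}.}
By Theorem \ref{split} we can treat the complexes $K_B$ separately. Recall that a class in $H^*(D_B;V_0\otimes R)$ vanishes in $E_{r+1}$ if and only if it vanishes in $H^*(D_B;V_r\otimes R)$.
\medskip

a) If $m!$ is invertible, then so are all $|S(B)|$. By (\ref{inv}) the term $E_1$ lies in even total dimensions, and the sequence degenerates.

Otherwise some prime $\ell\le m$ is not invertible in $R$. Take $B=B_\ell$. By Lemma \ref{tors}, $H^*(D_B;\Z)$ has a direct summand $\Z/\ell^a$, $a\ge1$. Its generator remains nonzero in $H^*(D_B;R)$, since $R/\ell^aR\ne0$. On the other hand, it goes to zero in the torsion-free group $H^*(D_B;V)$, and hence in $H^*(D_B;V\otimes R)$. So it is killed by a differential.
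\medskip

b) A nontrivial differential remains nontrivial after localization at some prime. Thus we may assume that $R$ is a $\Z_{(\ell)}$-algebra and that $d_r\ne0$ for some $K_B$. Let $I=\{1,\dots,k\}$.

Let $a>0$ be a primitive root modulo $\ell$. The sum of the operators $\theta_f$ over all maps $f:I\to\{1,\dots,a\}$ commutes with $S_k$, and so acts on the spectral sequence of $K_B$. (This is the Adams operation of the shuffle algebra, cf.\ \cite{L}.) By Lemma \ref{theta} it multiplies $\gr_pV$ by $a^{k-p}$. Since it commutes with $d_r$ and $a$ is invertible, we get $(a^r-1)d_r=0$. Hence $\ell$ divides $a^r-1$, that is, $r=v(\ell-1)$ for some $v$.

To estimate $v$, let $S'$ be a Sylow $\ell$-subgroup of $S(B)$. By the transfer, our sequence is a direct summand of the similar sequence for $\tilde D_B/S'$. Let $\omega$ be the partition of $I$ into the orbits of $S'$. For any coarsening $\eta$ of $\omega$, choose a function $f$ whose level sets are the blocks of $\eta$. The operator $\theta_f$ commutes with $S'$. By Lemma \ref{theta} it projects $\gr V$ onto the sum of the summands with $\pi\vee\omega\le\eta$. By M\"obius inversion, an integer combination of such operators projects $\gr V$ onto the sum of the summands with $\pi\vee\omega=\eta$.

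These projections are induced by filtered maps, so they split the spectral sequence for $\tilde D_B/S'$ into a direct sum over $\eta$. The equality $\pi\vee\omega=\eta$ implies
$$\rk\eta-\rk\omega\le\rk\pi\le\rk\eta.$$
Therefore $r\le\rk\omega$. By Legendre's formula, the exponent of $\ell$ in $j!$ satisfies
\begin{equation}\label{leg}
(\ell-1)\,{\rm ord}_\ell(j!)\le j-1\qquad(j\ge1),
\end{equation}
with equality if $j$ is a power of $\ell$. The sizes of the blocks of $\omega$ are powers of $\ell$. So $\ell^v$ divides $\prod_{J\in\omega}|J|!$, which divides $m!$.
\medskip

c) Take $B=B_m$, $R=\Z/\ell^v$ and $r=v(\ell-1)$. The manifold $D_B$ is closed, connected and orientable. So its top cohomology group with coefficients in $V_p\otimes R$ is the group of coinvariants $(V_p\otimes R)_{S_m}$. It suffices to show that the class of the constant function $1$ is nonzero in this group for $p=r-1$, and is zero for $p=r$.

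The mean value of a $\pi$-split function over all orderings is a fraction with the denominator $\prod_{J\in\pi}|J|!$. If $\rk\pi<r$, then by (\ref{leg}) this denominator is not divisible by $\ell^v$. Hence $\ell^{v-1}$ times the mean value defines an $S_m$-invariant homomorphism $V_{r-1}\to\Z_{(\ell)}\to R$. It does not vanish on $1$.

Now start from the partition of $\{1,\dots,m\}$ into points, and repeatedly merge $\ell$ blocks of equal size. This process stops only when the sizes form the base $\ell$ expansion of $m$, that is, after ${\rm ord}_\ell(m!)\ge v$ steps. After $v$ steps we have a partition $\pi$ of rank $r$ such that $\ell^v$ divides $\prod_{J\in\pi}|J|!$. Let $h\in V_r$ be the indicator function of the orderings that restrict to the standard one on each block. The function $1$ is the sum of the translates of $h$ by the permutations preserving every block. So in the coinvariants $1=\big(\prod|J|!\big)h=0$. \quad $\Box$

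\subsection{Proof of Theorem \ref{mult}.}
a) By Proposition \ref{main}, the map $\Psi:H^*(Y;V_p\otimes R)\to\bar H_{n^2-*}(X_p;R)$ is onto for every $p$. Since $\Psi$ induces the identity of $H^*(M;R)$, these two groups have the same image in $H^*(M;R)$. This is the first statement, and the second follows from it by (\ref{vmult}).

By (\ref{vmult}), the spectral sequence of $C^*(Y;V\otimes R)$ is multiplicative. The map $\iota=\Phi(\Psi\Phi)^{-1}$ embeds the main sequence in it, and induces the identity on the limit groups. The required pairings are $(\alpha,\beta)\mapsto\Psi(\iota\alpha\smile\iota\beta)$.
\medskip

b) Let $f\in P_a$. Consider the covering of $Y$ formed by the frames with $a$ distinguished numbered lines $L_1,\dots,L_a$. On it, multiply the class $f(c_1(L_1),\dots,c_1(L_a))$ by the indicator function of the condition $L_1<\dots<L_a$, which is a section of $V_{a-1}$. The transfer of this product to $Y$ represents $\langle f\rangle$. By a), we get $\langle f\rangle\in F_{a-1}$, and all the products in question lie in $F_p$.

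Conversely, let $\langle f_1,\dots,f_t\rangle$ be the sum of $\prod f_i(x_{J_i})$ over all sequences of {\em disjoint} subsets with $|J_i|=a_i$. Call $\sum(a_i-1)$ its weight. The group $H^*(D_B;V_{p-c(B)}\otimes R)$ is spanned by the transfers from $\tilde D_B$ of the classes $s_1\cdots s_k\otimes h$, where $h$ is $\pi$-split and $\rk\pi\le p-c(B)$. No factor $s_0$ is needed, because the Chern classes of $\delta^\perp$ are polynomials in those of the $\delta_i$. By (\ref{form}), the image of such a transfer in $H^*(M;R)$ is
$$\sum h(\max I_1,\dots,\max I_k)\prod_i s_i(x_{I_i})\,x_{\max I_i}^{j_i}.$$
The sum is over all sequences of disjoint subsets with $|I_i|=b_i$, and $h$ is evaluated on the ordering of their maxima. Uniting the subsets $I_i$ within each block of $\pi$, we write this class as $\langle f_1,\dots,f_t\rangle$ of weight $c(B)+\rk\pi\le p$. By Theorem \ref{split}, such classes span $F_p$.

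The difference $\langle f_1\rangle\cdots\langle f_t\rangle-\langle f_1,\dots,f_t\rangle$ is a sum over the sequences $(J_i)$ that are not disjoint. Unite the sets $J_i$ in each connected component of their intersection graph. This does not increase $\sum(|J_i|-1)$. So the difference is a sum of classes $\langle g_1,\dots,g_{t'}\rangle$ with $t'<t$ and of weight at most $p$. Induction on $t$ completes the proof. \quad $\Box$

\section{Stabilization}

Adding a very large or a very small eigenvalue, we get two homomorphisms $\rho_\pm:H^*(M(n+1);R)\to H^*(M(n);R)$. They take a polynomial $f$ to $f(x_1,\dots,x_n,0)$ and to $f(0,x_1,\dots,x_n)$. The following fact can also be extracted from the comparison of spectral sequences in \cite[\S7]{V}; Theorem \ref{mult} gives a direct proof over any ring.

\begin{proposition}\label{shift}
We have $\rho_\pm(F_p)\subset F_p$ and $(\rho_+-\rho_-)(F_p)\subset F_{p-1}$.
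\end{proposition}

{\em Proof.} Embed $Y(\C^n)$ in $Y(\C^{n+1})$ by adding the last coordinate line $L$ to each frame. Then $\rho_\pm$ are induced by the two maps $V(y\cup\{L\})\to V(y)$ which make $L$ the greatest or the least element. Let $h$ be $\pi$-split with $\rk\pi\le p$. If $\{L\}$ is a block of $\pi$, then the two images of $h$ coincide and lie in $V_p(y)$. Otherwise both lie in $V_{p-1}(y)$. Now apply Theorem \ref{mult}a. \quad $\Box$
\medskip

The stable ring of \cite{V} consists of the power series in variables $x_i$, $i\in\Z$, modulo the symmetric ones. Any segment of $n$ consecutive indices defines a projection of this ring to $H^*(M(n))$. A stable class has order at most $p$ if all its projections do. By Theorem \ref{mult}, {\em the stable filtration is multiplicative.}

Let ${\bf S}$ be the shift $x_i\mapsto x_{i+1}$. The projections of $\alpha$ and ${\bf S}\alpha$ for a given segment are obtained by applying $\rho_-$ and $\rho_+$ to one projection of $\alpha$ for a longer segment. By Proposition \ref{shift}, {\em the operator ${\bf S}-1$ maps $F_p$ to $F_{p-1}$.}

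\section{Problems}

{\bf Problem 1.} Theorem \ref{degen} lists the differentials that occur over some ring. Which of them occur over $\Z$, or over $\Z/\ell$? The proofs of parts a) and b), applied to $B_\ell$, show that $d_{\ell-1}\ne0$ over both rings whenever $\ell\le m$. This settles the case of $\Z/\ell$ for $\ell>m/2$. For smaller primes we do not know the complete answer.
\medskip

{\bf Problem 2.} Over $\Q$ the pairings of Theorem \ref{mult} are associative, since $\Psi$ is then an isomorphism of spectral sequences. Can they be made associative on the integer term $E_1$?

\end{document}
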